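\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\cx{\mathbb C}
\newcommand\zz{\mathbb Z}
\newcommand\Om{\Omega}
\newcommand\Ga{\Gamma}
\newcommand\la{\lambda}
\newcommand\tr{\operatorname{Tr}}

\title{Complete Sets of Mutually Unbiased Measurements\\ of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measurement of order $m$ is a decomposition of $\cx^d$ into $m$ orthogonal subspaces of equal dimension. At most $(d^2-1)/(m-1)$ such measurements can be mutually unbiased, and a set of this size is called complete. The case $m=d$ is the problem of mutually unbiased bases, where complete sets are known only in prime-power order and do not exist in order six.

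We show that the restriction to prime powers disappears for subspaces of higher dimension. For every $m\ge2$ and every sufficiently large $k$, there is a complete set of order $m$ in dimension $m^k$. These sets are quantum analogues of affine resolvable designs, for which no example of non-prime-power order is known. They also give optimal packings in complex Grassmannians.
\end{abstract}

\section{Introduction}

A \textsl{measurement of order $m$} in $\cx^d$ is a set of $m$ orthogonal projections of rank $d/m$ that sum to $I$. Two measurements are \textsl{unbiased} if
\[
\tr(PQ)=d/m^2
\]
for every $P$ in the first and $Q$ in the second. The matrices $P-I/m$ from one measurement span a space of dimension $m-1$, and two measurements are unbiased exactly when these spaces are orthogonal. The traceless matrices have dimension $d^2-1$, so a mutually unbiased set has at most $(d^2-1)/(m-1)$ members. It is \textsl{complete} if equality holds.

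Our main result is that complete sets of every order exist.

\begin{theorem}\label{thm:main}
For every $m\ge2$ there is a $k_0$ such that, for all $k\ge k_0$, there are $(m^{2k}-1)/(m-1)$ mutually unbiased measurements of order $m$ in $\cx^{m^k}$.
\end{theorem}

Each of these measurements amounts to applying a unitary to $k$ systems of dimension $m$ and reading one of them. Summing over all the projections of a complete set, any density matrix satisfies
\[
\rho=\frac Id+\frac md\sum_P\Big(\tr(\rho P)-\frac1m\Big)P,
\]
and no smaller set of measurements with $m$ outcomes determines $\rho$. There is also a geometric consequence.

\begin{corollary}
For $d=m^k$ with $k\ge \max\{k_0,2\}$, there are $m(d^2-1)/(m-1)$ subspaces of dimension $d/m$ in $\cx^d$ whose overlaps $\tr(PQ)$ take only the values $0$ and $d/m^2$. No set of this many subspaces of this dimension has a smaller maximum overlap.
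\end{corollary}

\begin{proof}
The matrices $P-I/m$ lie in a real space of dimension $d^2-1$, and there are more than $d^2$ of them. So in any such set, two of them have a nonnegative inner product. This is the orthoplex bound of \cite{chs}.
\end{proof}

\subsection*{Background}

When $m=d$, a complete set consists of $d+1$ mutually unbiased bases. These exist for prime powers $d$, by work of Ivanovi\'c \cite{iva} and Wootters and Fields \cite{wf}. For other $d$ no complete set is known; see McNulty and Weigert \cite{mw} for a survey, and C\'ardenes Wuttig and Tindall \cite{ct} for recent lower bounds. A recent computer-assisted proof shows that $\cx^6$ has only three mutually unbiased bases \cite{oai}. Thus Theorem~\ref{thm:main} is false for $m=6$ and $k=1$.

Zauner \cite{zau} studied the higher-rank problem under the name of affine quantum designs. Roy \cite{roy} closed his thesis by proposing it as the natural extension of the problem for bases, with tomography as motivation. Complete sets are also the complementary decompositions of a matrix algebra, in the sense of Petz \cite{petz}, into copies of $\cx^m$. Our measurements are projective, unlike those of Kalev and Gour \cite{kg}, which exist in all dimensions.

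For prime powers $m$ the theorem is known, with $k_0=1$. Take $m^k+1$ mutually unbiased bases, identify each with the affine space $AG(k,m)$, and use the parallel classes of hyperplanes. For related packings see \cite{chrss,bh}. To our knowledge, every complete set in the literature has prime-power order. The construction just described shows the difficulty: it needs an affine resolvable design with $m$ blocks in each class. Whether such a design exists for any $m$ that is not a prime power is an old open problem (see \cite{bose,shr}). We do not solve that problem, or the one for bases.

Our methods come from Wilson's existence theory for block designs. We use signed designs, as in Graver and Jurkat \cite{gj}, and we adapt Wilson's cyclotomic and vector-space constructions \cite{wil1,wil2}, which turn a multiple cover into an exact one. Two published results are used without proof.

\begin{theorem}[Ray-Chaudhuri and Wilson \cite{rcw}]\label{thm:rcw}
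For fixed $m$, a resolvable $2$-$(v,m,1)$ design exists for all sufficiently large $v\equiv m \pmod{m(m-1)}$.
\end{theorem}

This applies to every large power $v$ of $m$. We call the blocks of such a design \textsl{lines}. They fall into $(v-1)/(m-1)$ parallel classes.

\begin{theorem}[Wilson \cite{wil1}]\label{thm:cyc}
Fix $m$ and $\la$. Let $q\equiv1\pmod\la$ be a sufficiently large prime power, and let $C$ be the subgroup of index $\la$ in $GF(q)^*$. Given any cosets $C_{xy}$ of $C$, for $1\le x<y\le m$, there are $\kappa_1,\dots,\kappa_m\in GF(q)$ with $\kappa_y-\kappa_x\in C_{xy}$ for all $x<y$.
\end{theorem}

\subsection*{Outline}

If we allow measurements that are defined only on a subspace, then the traceless diagonal matrices in dimension $m^k$ have an obvious decomposition, given by an $m$-ary tree. The off-diagonal matrices can be decomposed using resolvable designs. The task is to recombine all of this into measurements on the whole space, with nothing left over.

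Section~\ref{sec:pieces} shows how certain arrays of group elements give rules for recombination. Section~\ref{sec:arrays} constructs the arrays. Section~\ref{sec:complete} applies the rules, first to the lower levels of the tree and then to the upper levels.

From now on $m$ is fixed and is not a prime power. In particular $m\ge6$ and $m$ has an odd prime factor. All constants, and the word ``large'', depend only on $m$. For a prime $\ell$, we write $m_\ell$ for the largest power of $\ell$ dividing $m$.

\section{Pieces, Blocks and Arrays}\label{sec:pieces}

This section introduces the two kinds of subspace from which we build everything, and the operations that turn one collection of them into another.

\subsection{Pieces and blocks}

Let $X$ be a set of size $d$. For $S\subseteq X$, operators on $\cx^S$ are extended by zero to $\cx^X$, and orthogonality refers to $\tr(A^*B)$. We let $\Om$ denote an abelian group of order $m$, which may change from one construction to the next.

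A \textsl{piece on $S$} is a measurement of order $m$ in $\cx^S$. Its \textsl{span} is the space of traceless combinations of its projections. Labelling the outcomes by the characters of $\Om$ turns a piece into a unitary representation $u$ of $\Om$ on $\cx^S$ with $\tr u(j)=0$ for $j\ne0$, and every such representation comes from a piece. The operators $u(j)$, for $j\ne0$, are an orthogonal basis of the span.

A \textsl{block on $S$} is a system of matrix units $e_{xy}$ ($x,y\in\Om$) on $\cx^S$. That is,
\[
e_{xy}e_{zw}=\delta_{yz}e_{xw},\qquad e_{xy}^*=e_{yx},\qquad \sum_x e_{xx}=I_S .
\]
Its \textsl{span} is spanned by the $e_{xy}$ with $x\ne y$, and its \textsl{thickness} is $|S|/m$. For both pieces and blocks, $S$ is the \textsl{support}. A \textsl{layer on $S$} is a set of blocks of equal thickness whose supports partition $S$. It is \textsl{closed on} a subset if that subset is a union of supports.

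Every collection of pieces and blocks below has mutually orthogonal spans. To \textsl{convert} a collection is to replace it by another with the same total span. We must show that the space of traceless matrices is the orthogonal sum of the spans of pieces on $X$.

Call a positive integer \textsl{wide} if every maximal prime power dividing it is at least $m$. A product of finite fields of wide order, one field for each prime, contains elements $\la_x$ ($x\in\Om$) whose differences are units.

\begin{lemma}\label{lem:multi}
Let $V_x$ ($x\in\Om$) be disjoint sets of size $w$, let $t$ divide $w$, and suppose $wt$ is wide. Partition each $V_x$ into sets $V_{x,a}$ of size $t$, with $a$ in a common index set. Then the space of matrices supported on pairs from different sets $V_x$ is the orthogonal sum of the spans of $wt$ layers of thickness $t$ on $\bigcup_xV_x$. One of these layers has the supports $\bigcup_xV_{x,a}$.
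\end{lemma}

\begin{proof}
Let $B$ and $C$ be products of elementary abelian groups, of orders $w/t$ and $t$. Identify $\cx^{V_x}$ with $\cx^B\otimes\cx^C$, so that $V_{x,a}=\{a\}\times C$. The generalized Pauli matrices $D_c$ ($c\in C^2$) are an orthogonal unitary basis, and $D_cD_{c'}^*$ is a multiple of $D_{c-c'}$.

Regard $B\times C^2$ as a product of fields. For $g$ in this ring, write $\la_xg=(b_x,c_x)$. For $a\in B$, let $J_x$ be the isometry $e_{a+b_x}\otimes D_{c_x}$ from $\cx^C$ into $\cx^{V_x}$. The operators $J_xJ_y^*$ form a block, and for fixed $g$ these blocks form a layer. For $x\ne y$ the map $g\mapsto(\la_x-\la_y)g$ is a bijection, so the operators $J_xJ_y^*$ run through an orthogonal basis of the maps from $\cx^{V_y}$ to $\cx^{V_x}$. The layer with $g=0$ has the required supports.
\end{proof}

\begin{lemma}\label{lem:bundle}
If $t$ is wide, then $t$ blocks of thickness $1$ with disjoint supports can be converted to $t$ blocks of thickness $t$, each on the union of the supports.
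\end{lemma}

\begin{proof}
Index the blocks $e^\psi$ by the additive characters $\psi$ of a product of fields of order $t$. For each $g$ in this ring, take the matrix units $\sum_\psi\psi((\la_x-\la_y)g)\,e^\psi_{xy}$.
\end{proof}

The next lemma will let us reassemble leftover blocks into layers. Let a set $Y$ be partitioned into classes of size $su$, where $u\ge3$. A \textsl{tile} is a subset with $s$ points in each class, and a \textsl{tiling} is a partition of $Y$ into tiles.

\begin{lemma}\label{lem:exchange}
Let $\mathcal C$ be a multiset of tiles that covers all points equally often. Then we can add at most $4|Y||\mathcal C|$ tilings to $\mathcal C$ so that the resulting multiset can be partitioned into tilings.
\end{lemma}

\begin{proof}
An \textsl{exchange} between tiles $h$ and $h'$ swaps a point $v\in h\setminus h'$ with a point $v'\in h'\setminus h$ of the same class. At most $|Y||\mathcal C|$ exchanges turn $\mathcal C$ into copies of a fixed tiling, as follows. Complete one copy at a time, and within it one tile at a time. Suppose $h$ is to become $D$, and choose $v\in h\setminus D$ and $v'\in D\setminus h$ in the same class. The unfinished tiles cover $v'$ at least as often as $v$. So one of them contains $v'$ but not $v$, and we exchange with it.

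Each exchange can be carried out by adding tilings and setting tilings aside. If $h$ and $h'$ are disjoint, add a tiling that contains the two new tiles. Its other tiles form a tiling with $h$ and $h'$, which we set aside. Otherwise, add a tiling containing a tile $g$ disjoint from both, and choose $w\in g$ in the class of $v$. Swap $v$ with $w$, then $v$ with $v'$, then $w$ with $v'$, each time using the auxiliary tile. These are three exchanges between disjoint tiles. They restore $g$, so its tiling can be set aside again.
\end{proof}

\subsection{Arrays}

We say that \textsl{rule $(n,R,s)$ holds} if the following conversion is always possible. We are given $n(R-s)/m$ blocks of thickness $t$, with disjoint supports whose union is $F$. We are also given $s$ families of $n$ pieces, on sets $S_1,\dots,S_s$ of size $nt$ that are disjoint from each other and from $F$. The result is $nR$ pieces on $F\cup S_1\cup\dots\cup S_s$.

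When $s=1$ we ask for a little more. The $n$ pieces may have different supports of size $nt$, each disjoint from $F$, and a piece on $S$ must give rise to $R$ pieces on $F\cup S$. With this convention, rules $(n,R,1)$ and $(nR,R',1)$ together imply rule $(n,RR',1)$. Note also that rule $(n,1,0)$ converts a layer of $n/m$ blocks into $n$ pieces.

Rules come from arrays with entries in a \textsl{label group} $\Ga$, which is of one of two kinds.
\begin{itemize}
\item \textsl{Untwisted}: $\Ga=G$ is a finite abelian group. The only \textsl{full} subset is $\Ga$, and the \textsl{rows} are all the characters of $\Ga$.
\item \textsl{Twisted}: $\Ga=\zz_4\times G_1$, and $G=2\zz_4\times G_1$. A subset is \textsl{full} if it meets each $\zz_4\times\{g\}$ in a coset of $2\zz_4$. The \textsl{rows} are the characters $(z,g)\mapsto i^{\epsilon z}\psi(g)$, where $\epsilon\in\{0,1\}$ and $\psi$ is a character of $G_1$.
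\end{itemize}
In both cases the rows restrict bijectively to the characters of $G$, and for every full set $D$,
\begin{equation}\label{eqn:full}
\sum_{g\in D}r(g)\overline{r'(g)}=|G|\,\delta_{rr'} .
\end{equation}
The twisted kind is needed only when $m$ is even.

An \textsl{$(n,R,s)$-array} consists of a subgroup $H\le G$ of order $n$ and index $R$, homomorphisms $\gamma_1,\dots,\gamma_s:\Om\to G$, and a list of functions $\Phi_b:\Om\to\Ga$. We require that for every $j\ne0$ in $\Om$, the differences
\[
\Phi_b(x+j)-\Phi_b(x)\qquad(\text{all $b$ and $x$}),
\]
together with the elements of the cosets $\gamma_h(j)+H$, list a full set without repetition. We call $j$ the \textsl{level} and these cosets the \textsl{holes}. If $s=0$ we take $H=G$.

\begin{lemma}\label{lem:rule}
If an $(n,R,s)$-array exists, then rule $(nw,R,s)$ holds for every wide $w$.
\end{lemma}

\begin{proof}
Let $A$ be a product of fields of order $w$. Replace $\Ga$ by $\Ga\times A$, replace $H$ by $H\times A$, and use the functions $x\mapsto(\Phi_b(x),\la_xa)$ for $a\in A$. This is an $(nw,R,s)$-array, so we may assume $w=1$.

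There are $n(R-s)/m$ functions $\Phi_b$, and we assign a block $e^b$ to each. Index the pieces $u_{h,\psi}$ of family $h$ by the characters $\psi$ of $H$. For each row $r$, put
\[
U_r(j)=\sum_{b,x}r\big(\Phi_b(x+j)-\Phi_b(x)\big)\,e^b_{x+j,x}+\sum_h r(\gamma_h(j))\,u_{h,r|_H}(j).
\]
This is a direct sum of unitary representations of $\Om$, and it is traceless for $j\ne0$. So it is a piece with the required support.

Operators from different nonzero levels are orthogonal. At level $j$, the inner product of $U_{r'}(j)$ and $U_r(j)$ is $t$ times the sum in \eqref{eqn:full}, because
\[
\sum_{g\in\gamma_h(j)+H}r(g)\overline{r'(g)}=
\begin{cases}n\,r(\gamma_h(j))\overline{r'(\gamma_h(j))},& r|_H=r'|_H;\\ 0,&\text{otherwise.}\end{cases}
\]
Hence the $nR$ new pieces have orthogonal spans. These lie in the original span, which has dimension $nR(m-1)$, so they fill it. Each character of $H$ is the restriction of $R$ rows, which gives the extra condition for $s=1$.
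\end{proof}

\section{Constructions of Arrays}\label{sec:arrays}

We construct arrays in two stages. First we find lists of functions whose differences cover the right elements with some common multiplicity. Then we remove the multiplicity by enlarging the group. Throughout we must control which primes divide the order of the enlargement. For a set of primes $P$, a \textsl{$P$-number} is a positive integer with all its prime factors in $P$.

\subsection{Signed covers}

For $\Phi:\Om\to\Ga$ and $j\ne0$, let
\[
\partial_j\Phi=\sum_x\,[\Phi(x+j)-\Phi(x)]
\]
in the group ring $\zz[\Ga]$. A bar denotes the map $[g]\mapsto[-g]$, so $\partial_{-j}\Phi=\overline{\partial_j\Phi}$. For $\tau=\sum\tau(g)[g]$, call $\sum\tau(g)$ the \textsl{size} of $\tau$, and call $\sum\tau(g)g\in\Ga$ its \textsl{sum}.

Let $\Ga_0$ be a subgroup such that $\Ga/\Ga_0$ is cyclic of order at least $4m^2$. Let $A_j=-A_{-j}$ be sets containing $\Ga\setminus\Ga_0$. Call $\Phi$ \textsl{admissible} if each $\partial_j\Phi$ is supported on $A_j$, and at most one pair of values of $\Phi$ is congruent modulo $\Ga_0$.

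\begin{lemma}\label{lem:lattice}
Let $\tau_j\in\zz[A_j]$ satisfy $\tau_{-j}=\overline{\tau_j}$, and suppose they all have the same size $Nm$. Suppose $\tau_j$ has sum $0$ when $2j\ne0$. Suppose there is a single $\tau'$ such that $\tau'\in\zz[A_j]$ and $\tau_j=\tau'+\overline{\tau'}$ for every involution $j$. Then $(\tau_j)$ is an integer combination of the vectors $(\partial_j\Phi)$ with $\Phi$ admissible. The same holds in any finite abelian group if $A_j=\Ga$ and all functions are allowed.
\end{lemma}

\begin{proof}
Suppose $g,g+a,g+b,g+a+b\in A_j$. Consider the four functions with $\Phi(0)\in\{0,-a\}$ and $\Phi(j)\in\{g,g+b\}$, whose other values are fixed in new, distinct cosets of $\Ga_0$. They are admissible. Their alternating sum contributes
\begin{equation}\label{eqn:trade}
[g]-[g+a]-[g+b]+[g+a+b]
\end{equation}
at level $j$, its reflection at level $-j$, and nothing else. Modulo the elements \eqref{eqn:trade}, the difference $[g+a]-[g]$ depends only on $a$. It is additive in $a$, since for any $a$ and $a'$ we can choose $g$ with $g,g+a,g+a+a'\in A_j$. So these elements generate everything in $\zz[A_j]$ with size $0$ and sum $0$.

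Every $\partial_j\Phi$ has size $m$ and sum $0$. If $j$ is an involution, then $\partial_j\Phi=\sigma+\overline\sigma$, where the sum of $\sigma$ is congruent to $\sum_x\Phi(x)$ modulo $2\Ga$. We can find a function with values in distinct cosets of $\Ga_0$ and any prescribed $\sum_x\Phi(x)$: choose the last two values last, which excludes at most $2m$ cosets. So by subtracting $N$ admissible functions we may assume that all sizes are $0$, and that at each involution $\tau_j=\sigma_j+\overline{\sigma_j}$ with the sum of $\sigma_j$ in $2\Ga$.

Adding $[g]-[-g]$ to $\sigma_j$, for $g\in A_j$, leaves $\tau_j$ unchanged and alters the sum by $2g$. Since $A_j$ generates $\Ga$, we can make each sum $0$. The first paragraph now finishes the proof. In the unrestricted case, ignore the conditions on cosets.
\end{proof}

\subsection{Removing multiplicities}

Fix $\Ga$, $H$ and $\gamma_1,\dots,\gamma_s$, and assume that the holes at each level are disjoint. Given a list of functions, let $\mu_j(g)$ be the multiplicity of $g$ as a difference at level $j$. Let $\nu_j(g)=\mu_j(g)+\la$ if $g$ is in a hole at level $j$, and let $\nu_j(g)=\mu_j(g)$ otherwise. The list is a \textsl{$\la$-fold cover} if
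\begin{enumerate}[(a)]
\item $\nu_j(g)=\la$ for all $j,g$ in the untwisted case, and $\nu_j(z,g)+\nu_j(z+1,g)=\la$ for all $j,z,g$ in the twisted case;
\item $\mu_j(g)=0$ whenever $2j=0$ and $2g=0$.
\end{enumerate}

\begin{lemma}\label{lem:dilate}
Let $P$ be a nonempty finite set of primes. If there is a $\la$-fold cover for a $P$-number $\la$, then there is an $(|H|u,|G:H|,s)$-array for some $P$-number $u$.
\end{lemma}

\begin{proof}
We enlarge $\Ga$ and $H$ twice, by the same direct factor each time.

Fix $p\in P$ and three points $x-j,x,x+j$ with $2j\ne0$. If $p$ is odd, take the pairs $(a,a+1)$ in $\zz_p$. If $p=2$, take the pairs
\[
(1,3),\ (3,1),\ (0,2),\ (2,0),\ (0,1),\ (2,3),\ (1,2),\ (3,0)
\]
in $\zz_4$. In either case the pairs $(a,b)$ have $a\ne b$, and each of $a$, $b$ and $a+b$ is uniformly distributed. Consider all functions that take values $0,a,a+b$ at the three points and are arbitrary elsewhere. Their number is a power of $p$, and the difference between any two given points is uniformly distributed.

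Take the product of the given list with one such list for each choice of $x$ and $j$. The result is again a cover, over a larger group, and its multiplicity is again a $P$-number. We keep the names $\Ga$ and $\la$.

An \textsl{arc} is a triple $(b,x,x+j)$, and its \textsl{label} is $\Phi_b(x+j)-\Phi_b(x)$. Its \textsl{colour} is the pair consisting of $j$ and the label, with the twisting coordinate $\zz_4$ of the label group omitted. Reversing an arc negates its colour. A \textsl{colour class} is a colour together with its negative. By the first enlargement, for each $b$ the arcs in one colour class form a matching on $\Om$. Let $\kappa$ be the number of colour classes. By repeating the list, we may assume that $\la$ is the order of a product $E$ of fields, each with more than $\kappa m^2$ elements.

We assign an \textsl{index} in $E$ to each arc, so that reverse arcs have opposite indices. In the untwisted case, the $\la$ arcs of one colour receive all the indices. In the twisted case, for each colour we split $E$ into two sets of sizes $\nu_j(0,g)$ and $\nu_j(1,g)$. The arcs with a given label receive the indices in the first set if the label is even, and those in the second set if it is odd. We make these choices for one colour in each class and negate them for the other. By (b), a colour that occurs and equals its own negative is twisted, and has only the labels $1$ and $3$ in $\zz_4$. In that case we give all the indices to the arcs with label $1$, and their reverses then receive all the indices too.

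Let $K=E^\kappa$, with coordinates indexed by the colour classes. Fix $b$. We want $a_x\in K$ and linear maps $\Lambda_x:E^{\kappa-1}\to K$ with the following property. For each arc $(b,x,y)$ of class $c$ and index $v$, the map
\[
w\mapsto(a_y-a_x)+(\Lambda_y-\Lambda_x)w
\]
is a bijection onto $\{k\in K:k_c=v\}$. Since each class is a matching, we can choose the $c$-th coordinates of the $a_x$ to have the required differences. Make row $c$ of $\Lambda_x$ equal to row $c$ of $\Lambda_y$ when $x$ and $y$ are matched in class $c$, and treat the entries as independent variables otherwise. For each pair $x,y$, the other $\kappa-1$ rows of $\Lambda_y-\Lambda_x$ then have a determinant that is a nonzero polynomial. The product of these determinants has degree less than $\kappa m^2$, so it takes a nonzero value in each field.

Replace $\Phi_b$ by the functions $x\mapsto(\Phi_b(x),\,a_x+\Lambda_xw)$ for $w\in E^{\kappa-1}$. By the choice of indices, their differences and the enlarged holes list a full subset of $\Ga\times K$ exactly once at each level.
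\end{proof}

The two lemmas combine to give a general existence criterion.

\begin{theorem}\label{thm:array}
Let $\Ga_0$ be a subgroup with $\Ga/\Ga_0$ cyclic of order at least $4m^2$. Suppose it contains the holes, all elements of order $2$, and the twisting factor $\zz_4$ if there is one. For each $j\ne0$, let $T_j$ be the complement of the holes in some full set containing them, with $T_{-j}=-T_j$. Assume that
\begin{enumerate}[(a)]
\item $T_j$ is the same set for all involutions $j$, and this set has no element $g$ with $2g=0$;
\item for some $P$-number $e$, we have $m\mid e|T_j|$ for all $j$, and $e\sum_{g\in T_j}g=0$ whenever $2j\ne0$.
\end{enumerate}
Then there is an $(|H|u,|G:H|,s)$-array for some $P$-number $u$.
\end{theorem}

\begin{proof}
Put $A_j=T_j\cup(\Ga\setminus\Ga_0)$. Lemma~\ref{lem:lattice} gives an integer combination of admissible functions that covers each $T_j$ exactly $e$ times. We now find a positive combination.

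For each pair $\pm(j,g)$ with $g\in T_j\cap\Ga_0$, take the admissible functions that have the difference $g$ at level $j$. Give them equal weights with total $1$. Every difference of such a function, apart from the exceptional one, is uniformly distributed on $\Ga\setminus\Ga_0$. Since $|T_j\cap\Ga_0|$ does not depend on $j$, the weight on $\Ga\setminus\Ga_0$ is the same constant at all levels. This constant is at most
\[
\frac{m\cdot m|\Ga_0|}{|\Ga|-|\Ga_0|}<\frac12 .
\]
Add the functions whose values lie in distinct cosets of $\Ga_0$, with equal weights, to raise the constant to $1$ in the untwisted case or $1/2$ in the twisted case. Clearing denominators gives a $\mu$-fold cover, for some $\mu$, in which every admissible function occurs.

Let $p\in P$, and write a large power $p^a$ as $x+y\mu$ with $0\le x<\mu$. Take $x$ times the signed combination and $ey$ times the positive one. All coefficients are nonnegative, so this is an $ep^a$-fold cover. Apply Lemma~\ref{lem:dilate}.
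\end{proof}

\subsection{Two special arrays}

Theorem~\ref{thm:array} cannot produce a hole of index $m$, or a hole of order $m$. We need one array of each kind.

\begin{lemma}\label{lem:perm}
There is an $(n,m,1)$-array for some $n$ dividing a power of $m$.
\end{lemma}

\begin{proof}
Let $\Om=\zz_m$. For a permutation $\pi$ of $\Om$ and nonzero $j,g$, let $M_\pi(j,g)$ be the number of $x$ with $\pi(x+j)-\pi(x)=g$. We claim that the all-ones matrix $J$ lies in the span $\mathcal M$ of the $M_\pi$ over $\zz[1/m]$.

For distinct $a,b,c,d\in\Om$, consider the vector $[c-a]+[d-b]-[c-b]-[d-a]$. These vectors include $[u]-2[u+1]+[u+2]$ for $1\le u\le m-3$, and also $[m-1]+[3]-2[1]$. Over $\zz[1/m]$ they therefore span all vectors on $\Om\setminus\{0\}$ whose entries add to zero.

Take the alternating sum of the $M_\pi$ over the four permutations obtained from a given one by swapping the values at $a,b$ and at $c,d$. It equals $Z+\overline Z$, where $Z$ is the tensor product of the above vector for the four points with the one for their images, and $\overline Z(j,g)=Z(-j,-g)$. Hence $Z+\overline Z\in\mathcal M$ for every $Z$ with zero row and column sums.

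Since $M_{\mathrm{id}}=mI$, it suffices to treat $Y=J-(m-1)I$. This matrix has zero row and column sums, and $\overline Y=Y$. If $m$ is even, take $Z=Y/2$.

If $m$ is odd, order the indices as $1,\dots,\frac{m-1}2$ followed by their negatives, so that $Y=\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$. Let $f$ be the sum of the entries of $A$. Adding $M_{(0\,1)}-M_{\mathrm{id}}$ to $Y$ changes $f$ by $-3$, so we may assume $f$ is even. Let $D$ have $f/2$ in its first entry and zeros elsewhere. Obtain $C$ from $D$ by subtracting the column sums of $A$ from the first row. Then
\[
Z=\begin{pmatrix}A+C&B+D\\-D&-C\end{pmatrix}
\]
has zero row and column sums, and $Z+\overline Z=Y$. This proves the claim.

The sum of all the $M_\pi$ is a multiple of $J$. So, as at the end of the previous proof, there is a list of permutations whose matrices add to $\la J$, where $\la$ is a power of $m$. If $m$ is odd, this is a cover of $\zz_m$ with $H=0$. If $m$ is even, replace each permutation by all its lifts to $\zz_{2m}$. This gives a $2^{m-1}\la$-fold cover with $H=\{0,m\}$. In both cases $\gamma_1=0$, and Lemma~\ref{lem:dilate} applies.
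\end{proof}

\begin{lemma}\label{lem:cyc}
Let $q_0$ be a large odd prime power. For all sufficiently large odd $f$, there is an $(m,q_0^f,1)$-array.
\end{lemma}

\begin{proof}
Let $\Om=H=\zz_m$ and $\la=q_0-1$. By the unrestricted case of Lemma~\ref{lem:lattice}, an integer combination of functions $\Om\to H$ covers $H$ twice at each level. The list of all functions covers it $m^m$ times. Since $\la$ is large and even, some list $\Phi_b$ covers $H$ exactly $\la$ times at each level.

Let $q=q_0^f$, and let $C$ have index $\la$ in $GF(q)^*$. Then $|C|$ is odd, so $-1\notin C$. We can therefore assign cosets of $C$ to the arcs so that the $\la$ arcs with a given level and label receive distinct cosets, and reverse arcs receive opposite cosets. By Theorem~\ref{thm:cyc}, there are elements $\kappa_{b,x}$ whose differences lie in the assigned cosets. The functions $x\mapsto(\Phi_b(x),c\,\kappa_{b,x})$, for $c\in C$, cover $H\times GF(q)^*$ exactly once at each level.
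\end{proof}

\subsection{The rules}

\begin{theorem}\label{thm:rules}
For each prime $\ell\mid m$, write $m'=m/m_\ell$. There is a constant $c$ such that the following rules hold.
\begin{enumerate}[(a)]
\item $(n,1,0)$, whenever $n$ divides a power of $m$ and is divisible by $m(m')^c$ for some $\ell$.
\item $(n,R,1)$, for all large powers $n$ of $m$ and all powers $R$ of $m$.
\item $(m,N,1)$, for all large powers $N$ of $m$.
\item For each $\ell$ and some power $q>1$ of $m'$, the rules $(n,q^i,1)$ for $i\ge1$ and $(n,mq,m_\ell)$, for all large powers $n$ of $m'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows from Lemmas~\ref{lem:perm} and~\ref{lem:rule}, by composing rules.

For (c), let $p$ be an odd prime dividing $m$. For a large $a$, put $q_0=m_p^a$ and $R=(m/m_p)^a$. Apply Theorem~\ref{thm:array} with $\Om=\zz_m$ and $\Ga=\zz_{mR}$ untwisted, with $H=\Ga_0$ of order $m$, and with $\gamma_1=0$, $P=\{p\}$ and $e=1$. The hypotheses hold because $\Ga\setminus H$ is closed under negation and has no element with $2g=0$. We get an $(mp^b,R,1)$-array for some $b$.

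For large odd $f$, Lemma~\ref{lem:cyc} gives rule $(m,q_0^f,1)$, and Lemma~\ref{lem:rule} gives rule $(mq_0^fR^i,R,1)$ for all $i\ge0$. Composing these gives rule $(m,m^{af},1)$. Composing further with (b) proves (c).

For (a) and (d), let $F$ be the additive group of $GF(m_\ell)$, let $\Om=F\times\zz_{m'}$, and let $P$ be the set of primes dividing $m'$. Let $q\equiv1\pmod{m_\ell}$ be a large power of $m'$. We use three groups:
\begin{enumerate}[(i)]
\item $\zz_\ell^a\times\zz_q$, where $\ell^a\ge m_\ell$, with $s=0$;
\item $\zz_q$, with $s=1$ and $\gamma_1=0$;
\item $F\times\zz_{m'}^F\times\zz_{q'}$, where $q'=q(m')^{1-m_\ell}$, with $s=m_\ell$ and
\[
\gamma_h(j_1,j_2)=(hj_1,\ j_2e_h,\ 0)\qquad(h\in F).
\]
\end{enumerate}
Here $e_h$ is a standard basis vector. The group in (iii) has order $mq$, and for $j\ne0$ the elements $\gamma_h(j)$ are distinct.

If $m'$ is even, let $G$ be the product of the listed group with $2\zz_4$, and twist at this new factor. In (ii) and (iii), let $H$ be that factor. If $m'$ is odd, let $G$ be the listed group, with $H=0$ in (ii) and (iii). In this case we twist only in (i) and (iii) when $\ell=2$, using a direct factor of order $2$ in the first component. Let $\Ga_0$ consist of the elements whose coordinate in $\zz_q$ or $\zz_{q'}$ has order dividing $m'$.

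In the twisted cases, choose the full set to be even over those points of $G_1$ that lie under a hole, and odd over the others. Condition (a) of Theorem~\ref{thm:array} then holds. Indeed, if $m'$ is even, there is only one involution in $\Om$, and the holes are unions of cosets of $2\zz_4$. If $\ell=2$, then in (iii) the holes at every involution make up exactly $F$. In the remaining cases with involutions, there are either no holes or $|G|$ is odd.

In every case $m_\ell$ divides $|T_j|=|G|-s|H|$. A suitable $P$-number $e$ gives divisibility by $m'$ and kills the part of $\sum_{g\in T_j}g$ that has order prime to $\ell$. If $\ell$ is odd, the $\ell$-part of this sum is zero, since the elements of an $\ell$-group add to zero and $\sum_hhj_1=0$.

Suppose $\ell=2$ and the group is twisted. The full set lies twice over each point of $G_1$, and $\sum_hhj_1=0$ unless $F=2\zz_4$. So the $2$-part of the sum lies in $2\zz_4$. If it is nonzero at a level $j$ with $2j\ne0$, switch the parity of the full set over one point outside $\Ga_0$, and make the reflected change at level $-j$. This makes it zero.

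Theorem~\ref{thm:array} now gives a $(\ell^au_1,1,0)$-array, a $(u_2,q,1)$-array and a $(u_3,mq,m_\ell)$-array, where the $u_i$ are $P$-numbers. Lemma~\ref{lem:rule} and composition give (d). They also give (a): we need (i) for only finitely many $a$, because larger powers of $\ell$ differ from $m_\ell$ by a wide factor.
\end{proof}

\section{Complete Sets}\label{sec:complete}

In this section we prove Theorem~\ref{thm:main}. We write the traceless matrices as a sum of pieces and blocks, and convert them until only pieces on $X$ remain.

\subsection{The initial decomposition}

Let $d=m^k$ with $k$ large. Let $N$ be the least power of $m$ with $N\ge k^2$, and put
\[
M=N^2,\qquad L=N^{\lceil\log_2m\rceil+4},\qquad Q=NML,\qquad W=d/Q .
\]
Then $Q=k^{O(1)}$, and each maximal prime power dividing $L$ exceeds $N$. Let
\[
X=[N]\times[M]\times[L]\times[W],
\]
ordered lexicographically. For a power $t$ of $m$, cutting $X$ into consecutive runs of length $t$ gives the \textsl{$t$-intervals}.

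For $t\ge m$, each $t$-interval carries a piece whose outcomes are its $m$ subintervals. Call these the \textsl{tree pieces}. Their spans are orthogonal, and together they span the traceless diagonal matrices. A tree piece is \textsl{small} if $t<W$ and \textsl{large} otherwise.

Let $C\ge2$ be a constant, to be fixed in Section~\ref{sec:large}, and call the $(d/Q^C)$-intervals \textsl{atoms}. Pairs of distinct points of $X$ are of four types:
\begin{enumerate}[(1)]
\item they differ in the first coordinate;
\item they agree in the first coordinate and differ in the second;
\item they agree in the first two coordinates and lie in different atoms;
\item they lie in the same atom.
\end{enumerate}
Using Theorem~\ref{thm:rcw}, choose resolvable designs on $[N]$, on $[M]$, on the set of atoms in each $LW$-interval, and on the points of each atom. This divides the pairs of each type into parallel classes.

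A class of type (4) is a layer on $X$ of thickness $1$ that is closed on every atom. By Lemma~\ref{lem:multi}, the matrices supported on a class of any other type are spanned by layers on $X$ of thickness $1$. Call a layer on $X$ of thickness $t$ \textsl{removable} if rule $(d/t,1,0)$ holds, so that it converts to pieces on $X$. By Theorem~\ref{thm:rules}(a), this is the case if $d/t$ is a large power of $m$. Thus any class we do not use causes no difficulty.

It remains to convert the tree pieces, together with some of the classes, into pieces on $X$ and removable layers. We use types (1) and (2) for the small pieces and type (4) for the large ones.

\subsection{Small pieces}

Rule (b) needs many pieces on a common support, but an interval carries only one. So we first apply rule (c), which accepts pieces with different supports.

\begin{lemma}\label{lem:small}
Let $t$ be a power of $m$ with $m\le t<W$. The tree pieces on the $t$-intervals, together with $N/m$ classes of type $(2)$ and $m\lceil (N+1)/(mt^2)\rceil+1$ classes of type $(1)$, can be converted to pieces on $X$ and removable layers.
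\end{lemma}

\begin{proof}
Write $[L]\times[W]=A\times\zz_m\times[t]$, so that the $t$-intervals are obtained by fixing all coordinates but the last. For $x\in[N]$, $\alpha\in A$ and $a\in\zz_m$, let
\[
S(x,\alpha,a)=\{x\}\times[M]\times\{\alpha\}\times\{a\}\times[t].
\]
This set contains $M$ of the $t$-intervals, which we number $1,\dots,M$.

\medskip\noindent\textit{Thin blocks.}
Apply Lemma~\ref{lem:multi}, with thickness $t/m$, to the lines of a class of type (2). We get one layer whose supports are the sets $\{x\}\times B\times I$, where $B$ is a line and $I$ is a $(t/m)$-interval of $[L]\times[W]$. The other layers are removable. Thus we have $N/m$ \textsl{thin layers}, each with exactly $M$ blocks in each $S(x,\alpha,a)$. We number these blocks $1,\dots,M$ as well.

\medskip\noindent\textit{Cells.}
Since $L$ divides $|A|$, we may regard $A$ as a product of fields containing units $\beta_x$ ($x\in[N]$) whose differences are units. For $\sigma,\rho\in A$, define the \textsl{cell}
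\[
K(\sigma,\rho)=\bigcup_{x\in[N]}\ \bigcup_{a\in\zz_m}S(x,\rho+\beta_x\sigma,a).
\]
Every pair of type (1) lies in exactly one cell. The cells with a fixed $\sigma$ partition $X$, and so do the cells with a fixed $\rho$. A cell has $N$ \textsl{parts}, one for each $x$, each of size $Mmt$.

By Lemma~\ref{lem:multi}, a class of type (1) gives $\Lambda=Mmt^2$ layers of thickness $t$ on each cell. For each class and each cell we may prescribe one of these layers. That is, we may split the cell into sets having $t$ points in every part, and require the layer to be closed on them.

\medskip\noindent\textit{First conversion.}
Choose a bijection $x\mapsto(a(x),\theta(x))$ from $[N]$ to $\zz_m\times[N/m]$. Assign distinct elements $\rho(y,\iota)\in A$ to the pairs with $y\in[N]\cup\{\infty\}$ and $\iota\in[M]$. For each such pair and each $\sigma$, we work in the cell $K(\sigma,\rho(y,\iota))$. We refer to the sets $S(x,\cdot,a)$ in this cell by their \textsl{position} $a$ in part $x$.

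If $y\in[N]$, take the tree piece with number $\iota$ in each of the $m$ positions of part $y$. In each other part, take block $\iota$ of thin layer $\theta(y)$ in position $a(y)$. Rule $(m,N,1)$ converts these $m$ pieces and $N-1$ blocks into $m$ families of $N$ pieces.

If $y=\infty$, take block $\iota$ of thin layer $\theta(x)$ in position $a(x)$, in every part $x$. Rule $(mN,1,0)$ converts these into $mN$ pieces, which we divide into $m$ families of $N$.

This uses every tree piece on a $t$-interval, and every thin block, exactly once. Each family consists of $N$ pieces with a common support, which has $t$ points in every part of its cell.

\medskip\noindent\textit{Second conversion.}
Set one class of type (1) aside, and divide the rest into groups of $m$. There are enough groups to assign each pair $(y,\iota)$ to a group so that no group receives more than $\Lambda$ pairs. In the cell $K(\sigma,\rho(y,\iota))$, match the $m$ families with the $m$ classes of the group. In each of these classes, prescribe a layer that is closed on the support of the matching family.

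Fix a class and fix $\sigma$. Number the $\Lambda$ layers in each cell $K(\sigma,\rho)$ so that the prescribed layers in different cells have different numbers. The layers with a given number combine to form a layer on $X$. In this way each family gets its own layer on $X$, closed on its support. Rule $(N,d/(Nt),1)$ converts the family, together with the blocks of its layer outside its support, into pieces on $X$. The layers assigned to no family are removable.

\medskip\noindent\textit{Leftover blocks.}
What remains is a layer on the support of each family. Let $Z(x,a)=\bigcup_\alpha S(x,\alpha,a)$. Fix $y$ and one of its $m$ families, and let $\iota$ and $\sigma$ vary. The leftover blocks then form a layer on a set $\bigcup_xZ(x,a_x)$. For $y\in[N]$ we have $a_x=a(y)$ when $x\ne y$, while $a_y$ takes each value once over the $m$ families. For $y=\infty$ we have $a_x=a(x)$.

Regard these sets as $(N+1)m$ tiles in $[N]\times\zz_m$, with one point for each $x$. Every point is covered $m(N/m)+1$ times. By Lemma~\ref{lem:exchange}, we can add at most $4m^2N(N+1)\le|A|$ tilings and then partition all the tiles into tilings.

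We realize the added tilings using the class that was set aside. Give each added tiling its own value of $\sigma$. In every cell $K(\sigma,\rho)$, prescribe a layer that is closed on the intersection of the cell with each of its tiles. These combine to a layer on $X$ that is closed on the tiles. The leftover blocks and these layers can now be regrouped into layers on $X$ of thickness $t$. These are removable, as are the other layers from this class.
\end{proof}

There are fewer than $k$ values of $t$. Together they need at most $kN/m\le(M-1)/(m-1)$ classes of type (2), and at most
\[
\frac{N+1}{m^2-1}+(m+1)k\le\frac{N-1}{m-1}
\]
classes of type (1). So Lemma~\ref{lem:small} disposes of all the small pieces.

\subsection{Large pieces}\label{sec:large}

Near the top of the tree there is no room to apply rule (c). Instead we create additional pieces on each interval, until their number is divisible enough for rule (b). Each prime $\ell$ contributes multiples of a number prime to $\ell$, so together they can reach any residue. The blocks we need come from the following lemma.

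\begin{lemma}\label{lem:supply}
Suppose $t$ divides $d$ and is a multiple of the size of an atom. Suppose $d/t\ge3m$ and $d/t$ satisfies the hypothesis of Theorem~\ref{thm:rules}(a). Let $\mathcal C$ be a multiset of unions of atoms, each of size $mt$, that covers all points equally often. Then at most $5Q^C|\mathcal C|$ classes of type $(4)$ can be converted to removable layers and one block on each member of $\mathcal C$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:exchange} to the set of atoms, viewed as a single class. Then $\mathcal C$ and some added tilings can be partitioned into at most $5Q^C|\mathcal C|$ tilings. Take one class of type (4) for each of the latter tilings. It has $t$ blocks in each tile, and $t$ is wide. By Lemma~\ref{lem:bundle}, it converts to $t$ layers whose supports are the tiles. Keep one of these layers; the others are removable. From the layers we kept, take out a block on each member of $\mathcal C$. The remaining blocks regroup according to the added tilings, and so they form removable layers.
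\end{proof}

\begin{lemma}\label{lem:large}
For a suitable constant $C$, the large tree pieces and $Q^{O(1)}$ classes of type $(4)$ can be converted to pieces on $X$ and removable layers.
\end{lemma}

\begin{proof}
For each prime $\ell\mid m$, fix $q_\ell$ and $n_\ell$ as in Theorem~\ref{thm:rules}(d), with $n_\ell$ divisible by $(m/m_\ell)^c$ and $n_\ell\ge3$. Fix a large power $n_0$ of $m$, and a power $h$ of $m$ divisible by every $n_0n_\ell$.

The piece at the root is already a piece on $X$. Consider a level of the tree with $R=m^i$ intervals, where $1<R\le Q$. Since $n_\ell q_\ell^{2i}$ is prime to $\ell$, there are integers $0\le x_\ell<n_0$ with
\begin{equation}\label{eqn:crt}
1+\sum_\ell x_\ell n_\ell q_\ell^{2i}\equiv0\pmod{n_0}.
\end{equation}
For each $\ell$, write $q=q_\ell$ and $n=n_\ell$, and carry out three steps.

\begin{enumerate}
\item Partition each interval $S$ of this level into $q^i$ sets of equal size. On each of these sets, use rule $(h,1,0)$ to create $h$ pieces.

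\item From each of these sets $S'$, take $x_\ell$ families of $n$ pieces. Apply rule $(n,q^i,1)$ to each family, with blocks that partition $S\setminus S'$. In total this adds $x_\ell nq^{2i}$ pieces on $S$.

\item We are left with a partition of $X$ into $(mq)^i$ sets. They all carry the same number of pieces, and this number is a multiple of $n$. Combine the sets into unions of $mq$, and divide the sets in each union into groups of $m_\ell$. For each group, apply rule $(n,mq,m_\ell)$ repeatedly until its pieces are used up, with blocks that partition the rest of the union. Now we have a partition into $(mq)^{i-1}$ sets with the same two properties. After $i$ rounds all these pieces are on $X$.
\end{enumerate}

By \eqref{eqn:crt}, the number of pieces on each interval $S$, including its tree piece, is now a multiple of $n_0$. As a final step, apply rule $(n_0,R,1)$ repeatedly, with blocks that partition $X\setminus S$. This converts them all to pieces on $X$.

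It remains to supply the blocks. In each step, and in each round of step 3, the required blocks have a single thickness $t$ and cover all points of $X$ equally often. The possible values of $d/t$ are
\[
Rq^ih,\qquad Rq^in,\qquad (mq)^sn\ \ (1\le s\le i),\qquad Rn_0 .
\]
Each is at least $3m$ and satisfies the hypothesis of Theorem~\ref{thm:rules}(a). Since $m^i\le Q$, each divides $Q^C$ for some constant $C$ independent of $k$. With this choice of $C$, every $t$ is a multiple of the size of an atom, and all the sets above can be taken to be unions of atoms.

The number of pieces on a set grows by a constant factor in each round, so the total number of blocks required is $Q^{O(1)}$. Lemma~\ref{lem:supply} supplies them from $Q^{O(1)}$ classes of type (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of classes of type (4) is $(d/Q^C-1)/(m-1)$. Since $Q=k^{O(1)}$ and $d=m^k$, this is enough for Lemma~\ref{lem:large} when $k$ is large. Apply Lemmas~\ref{lem:small} and~\ref{lem:large}, and convert all removable layers and unused classes. The traceless matrices are now an orthogonal sum of spans of pieces on $X$. These pieces are mutually unbiased measurements of order $m$, and by counting dimensions there are $(d^2-1)/(m-1)$ of them.
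\end{proof}

\section{Future Work}

Our construction leaves several questions open.

\begin{itemize}
\item How small can $k_0$ be? We have not tried to estimate it, and the proof gives a very large value. The first case to decide is whether $\cx^{36}$ has $259$ mutually unbiased measurements of order $6$.
\item A complete set requires $m\mid d$ and $(m-1)\mid(d^2-1)$. Are these conditions sufficient for large $d$? We used $d=m^k$ in an essential way to decompose the diagonal matrices.
\item Is there a complete set of mutually unbiased bases in some dimension that is not a prime power? Theorem~\ref{thm:main} shows that a proof of nonexistence would have to use the rank of the projections, and could not depend on the number of outcomes alone.
\end{itemize}

\end{document}
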